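# A short proof of well-posedness for the linearized MHD–Maxwell plasma–vacuum problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandrik and Trakhinin proved that the linearized plasma–vacuum problem with the full Maxwell equations in the vacuum is well-posed if the two magnetic fields are not collinear and the vacuum electric field is small. We give a short self-contained proof. For a prescribed front, the plasma and vacuum problems decouple, and only the pressure balance can fail. The pressure defect enters the energy estimate through a single scalar product. A Galerkin approximation of the front alone makes that product vanish, so existence reduces to finite-dimensional linear algebra.

## 1. Introduction

### 1.1. The problem

Write $x_0=t$, $\partial=(\partial_0,\dots,\partial_3)$ and $\bar\partial=(\partial_0,\partial_2,\partial_3)$. The operators $\nabla$, div and curl are spatial, and a prime denotes the components $2,3$. Let
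$$\Omega^\pm=\{t<T,\ \pm x_1>0\},\qquad \Sigma=\{t<T,\ x_1=0\}.$$
A function is *causal* if it vanishes for $t<0$.

Let $\hat\varphi(t,x')$ be the unperturbed front. The point $(t,x)$ represents the physical point $(t,x_1+\hat\varphi,x')$, so the physical derivatives are $\partial_j^\circ=\partial_j-(\partial_j\hat\varphi)\partial_1$. Put $\kappa=\partial_t\hat\varphi$, and $z_N=z_1-z'\cdot\nabla'\hat\varphi$ for a vector $z$.

The plasma unknown is $U=(p,v,H,S)$. Fix a smooth equation of state $\rho(p,S)$ and write $d_t=\partial_t^\circ+v\cdot\nabla^\circ$. The MHD operator is
$$
\mathbb P(U)=\sum_{j=0}^3A_j(U)\partial^\circ_jU=
\begin{pmatrix}
(\rho_p/\rho)\,d_tp+\operatorname{div}^\circ v\\
\rho\,d_tv-(H\cdot\nabla^\circ)H+\nabla^\circ(p+\frac12|H|^2)\\
\partial_t^\circ H-\operatorname{curl}^\circ(v\times H)+v\operatorname{div}^\circ H\\
d_tS
\end{pmatrix},
$$
with symmetric matrices $A_j$. The vacuum unknown is $V=(\mathcal H,E)$, and $\varepsilon>0$ is the inverse speed of light. Set
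$$\mathsf e_2=E_2+E_1\partial_2\hat\varphi-\varepsilon\kappa\mathcal H_3,\qquad \mathsf e_3=E_3+E_1\partial_3\hat\varphi+\varepsilon\kappa\mathcal H_2 .$$

We make the following assumptions from [MT] on the basic state $(\hat U,\hat V,\hat\varphi)$.

* **(H1)** The $W^{2,\infty}$ norms of $\hat U,\partial_1\hat U,\hat V,\partial_1\hat V$ and the $W^{3,\infty}$ norm of $\hat\varphi$ are at most $K$, where $K\ge1$. The pair $(\hat p,\hat S)$ stays in a fixed compact set on which $\rho,\rho_p>0$.
* **(H2)** The third row of $\mathbb P(\hat U)$ vanishes, $\varepsilon\partial_t^\circ\hat{\mathcal H}+\operatorname{curl}^\circ\hat E=0$, and $\operatorname{div}^\circ\hat H=\operatorname{div}^\circ\hat{\mathcal H}=0$.
* **(H3)** On $\Sigma$, $\hat v_N=\kappa$ and $\hat H_N=\hat{\mathcal H}_N=\hat{\mathsf e}_2=\hat{\mathsf e}_3=0$.
* **(H4)** On $\Sigma$, $|\hat H_2\hat{\mathcal H}_3-\hat H_3\hat{\mathcal H}_2|\ge\varepsilon_2>0$.

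Let $\mathbb P'(\hat U)$ be the linearization of $\mathbb P$ at $\hat U$, and let $q=p+\hat H\cdot H$. The linearized problem is
$$\mathbb P'(\hat U)U=F\quad\text{in }\Omega^+,\tag{1a}$$
$$\varepsilon\partial_t^\circ\mathcal H+\operatorname{curl}^\circ E=0,\qquad \varepsilon\partial_t^\circ E-\operatorname{curl}^\circ\mathcal H=0\quad\text{in }\Omega^-,\tag{1b}$$
with the following conditions on $\Sigma$:
$$v_N=\mathcal T\varphi:=\partial_t\varphi+\hat v'\cdot\nabla'\varphi-(\partial_1\hat v_N)\varphi,\tag{1c}$$
$$\mathsf e_2=\varepsilon\partial_t(\hat{\mathcal H}_3\varphi)-\partial_2(\hat E_1\varphi),\qquad \mathsf e_3=-\varepsilon\partial_t(\hat{\mathcal H}_2\varphi)-\partial_3(\hat E_1\varphi),\tag{1d}$$
$$q=\hat{\mathcal H}\cdot\mathcal H-\hat E\cdot E-a\varphi.\tag{1e}$$
Here $a$ is the jump of the normal derivative of the unperturbed total pressure. We use only that $\|a\|_{W^{2,\infty}}\le C(K)$. The vacuum constraints are
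$$\operatorname{div}^\circ\mathcal H=\operatorname{div}^\circ E=0.\tag{2}$$

Let $\sigma(x_1)$ be smooth and nondecreasing, equal to $x_1$ near $0$ and to $1$ for large $x_1$. Put $Z=(\partial_0,\sigma\partial_1,\partial_2,\partial_3)$ and $H^1_*=\{u: u,Zu\in L^2(\Omega^+)\}$. On $\Sigma$ define
$$\mu=\hat E_1+\varepsilon\hat v_2\hat{\mathcal H}_3-\varepsilon\hat v_3\hat{\mathcal H}_2 .$$

**Theorem 1.** *Assume (H1)–(H4) and $\varepsilon K\le\frac12$. There is $\mu_*=\mu_*(K,\varepsilon_2)>0$ with the following property. If $|\mu|\le\mu_*$ on $\Sigma$, then for every causal $F\in H^1_*$ problem (1), (2) has a unique causal solution in $H^1_*\times H^1(\Omega^-)\times H^{3/2}(\Sigma)$, and*
$$\|U\|_{H^1_*}+\|V\|_{H^1}+\|\varphi\|_{H^{3/2}}\le C(K,T,\varepsilon_2)\|F\|_{H^1_*}.\tag{3}$$

This contains [MT, Theorem 3.1], as the following three observations show.

1. In [MT] it is assumed that $\kappa<0$, and (2) is not imposed. If $\kappa\le0$ on $[0,T]$, then (2) follows from (1b). Indeed, both divergences are constant in time at a fixed physical point, and a point in the vacuum at time $t$ has been there since time $0$.
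2. We have $|\mu-\hat E_1|\le\varepsilon K^2$. So for small $\varepsilon$ it suffices that $|\hat E_1|<\hat E_1^*:=\mu_*/2$. Smallness of $\varepsilon$ is a standing assumption of [MT], used in its Section 4 for this same replacement.
3. In [MT] the front is flattened with a cutoff $\chi$. The substitutions $x_1\mapsto\pm x_1+(\chi(\pm x_1)-1)\hat\varphi$ lead from those coordinates to ours. They are bi-Lipschitz, equal $\pm x_1$ near $\Sigma$, and have bounded derivatives of orders one to three. They therefore preserve the problem, the spaces and the hypotheses, up to a change of $K$.

### 1.2. Previous work and what is new

Condition (H4), and its use to control the front, are due to Trakhinin [T1]. In the relativistic setting he found the vacuum energy used below, and the cancellation that turns the leading boundary term into a time derivative [T2].

Mandrik and Trakhinin [MT] derive (3) for constant coefficients, using a matrix of order 42, and refer to [T2] for variable coefficients and for the constraints. Their existence proof has four parts:

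* two equivalent reformulations of the problem;
* a fixed-point argument for the front, following [ST];
* an enlarged symmetric system for the solution and its derivatives, built to have dissipative boundary conditions;
* the regularity theory of characteristic boundary problems (see [R, S]).

Catania, D'Abbicco and Secchi [CDS] obtained an a priori estimate without a sign condition on $\kappa$. We use their vacuum variables. For the relativistic problem, Secchi, Trakhinin and Wang [STW] recently proved higher-order estimates in three dimensions under a quantitative stability condition, and existence in two dimensions. They point out that their fixed-point construction does not apply in three dimensions. I know of no existence proof for (1) other than that of [MT].

The new ingredient here is the existence argument of Section 5, which replaces all four parts above. It rests on one estimate, Proposition 5, which we prove directly for variable coefficients and which also gives uniqueness. As by-products, $\kappa$ may change sign when (2) is imposed, no component of $F$ needs to vanish, and the constant in (3) is independent of $\varepsilon$. Section 6 is needed only for this last point.

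Besides the trace theorems and the method of characteristics for scalar transport equations, we use two textbook facts (see [F, BS]).

* **Cauchy problem.** A symmetric hyperbolic system on $(-\infty,T)\times\mathbb R^3$ with $W^{1,\infty}$ coefficients and a causal $H^1$ source has a unique causal $H^1$ solution.
* **Friedrichs' lemma.** The commutator of a Lipschitz vector field with a mollifier tends to zero strongly on $L^2$.

## 2. Norms and uncoupled problems

For a large parameter $\gamma\ge1$ put
$$\|u\|=\|e^{-\gamma t}u\|_{L^2(\Omega^\pm)},\qquad \|u\|_*=\|Zu\|.$$
Young's convolution inequality gives
$$\gamma\|u\|\le\|\partial_tu\|.\tag{4}$$
For a function $y$ on $\Sigma$ let
$$[y]=\inf\{\|\partial\tilde y\|:\ e^{-\gamma t}\tilde y\in H^1(\Omega^+),\ \tilde y|_\Sigma=y\}.$$
By reflection, $\Omega^-$ may be used instead. On causal functions, $\|u\|_*$, $\|\partial u\|$, $[y]$ and $[\bar\partial y]$ are equivalent to the norms of $H^1_*$, $H^1$, $H^{1/2}$ and $H^{3/2}$, with constants depending on $\gamma$ and $T$.

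Energy identities will be multiplied by the weight
$$\omega(t)=e^{-2\gamma t}-e^{-2\gamma T}.$$
It satisfies $0\le\omega\le e^{-2\gamma t}$ and $-\partial_t\omega=2\gamma e^{-2\gamma t}$. Since $\omega(T)=0$, no terms arise at $t=T$.

Let $\tau_i$ be composition with the flow of $-Z_i$ at time $s\in(0,1]$, and let $\delta_i=(1-\tau_i)/s$. These operators commute with $Z$, and
$$\delta_i(bu)=b\,\delta_iu+(\delta_ib)\,\tau_iu.$$
Constants $c,C>0$ never depend on $\gamma$ or $s$. From Section 3 on they depend only on $K$ and $\varepsilon_2$.

**Lemma 2.** *For $k\in\{0,2,3\}$ and $b\in W^{1,\infty}(\Sigma)$,*
$$[by]\le\big(\|b\|_\infty+\gamma^{-1}\|\bar\partial b\|_\infty\big)[y],\quad \gamma[y]\le[\partial_ty],\quad[\tau_ky]\le[y],\quad[\delta_ky]\le[\partial_ky],\tag{5}$$
$$\Big|\int_\Sigma\omega\,y\,\delta_kz\Big|\le4[y][z].\tag{6}$$

*Proof.* The first two bounds follow from (4); for the second, integrate an extension of $\partial_ty$ in time. The translations $\tau_k$ do not increase $\|\cdot\|$, and $\delta_k=\partial_km_k$, where $m_k$ is an average of such translations. This proves (5). For (6), apply the identity
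$$\int_\Sigma\omega y\,\partial_kz=\int_{\Omega^+}\big(\partial_k(\omega y)\,\partial_1z-\omega\,\partial_1y\,\partial_kz\big)$$
to $\tilde y$ and $m_k\tilde z$, and use (4). ∎

The next lemma is an elementary case of the classical theory [R, S]. Let $u=(u^{\rm I},u^{\rm II},u^{\rm III})$, where the first two blocks have the same size, possibly zero. Let $Au=(u^{\rm II},u^{\rm I},0)$ and
$$L=A\partial_1+\sum_{i=0}^3G_iZ_i+G,\tag{7}$$
where $G_i,G\in W^{1,\infty}(\Omega^+)$, the $G_i$ are symmetric, and $G_0$ is uniformly positive.

**Lemma 3.** *Let $F\in H^1_*$ be causal.*

*(a) If $u\in H^1_*$ is causal and $Lu=F$, then $\|\partial(Au)\|\le C(\|u\|_*+\|F\|_*)$ and*
$$c\gamma\|\delta_iu\|^2\le\int_\Sigma\omega\,\delta_iu^{\rm I}\cdot\delta_iu^{\rm II}+C(\|u\|_*+\|F\|_*)^2,\qquad 0\le i\le3.\tag{8}$$
*The integral vanishes for $i=1$. If $u^{\rm I}|_\Sigma=0$, then $\|u\|_*\le\|F\|_*$ for $\gamma\ge C$. The constants depend only on the lower bound of $G_0$ and the sup norms of $G_i,G,ZG_i,ZG$.*

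*(b) For causal $g\in H^2(\Sigma)$ there is a unique causal $u\in H^1_*$ with $Lu=F$ and $u^{\rm I}|_\Sigma=g$.*

*Proof.* (a) The equation bounds $A\partial_1u$. For $z=\delta_iu$ we have
$$Lz=\delta_iF-\sum_j(\delta_iG_j)\tau_iZ_ju-(\delta_iG)\tau_iu+(\partial_1\delta_i-\delta_i\partial_1)Au.$$
The last term occurs only for $i=1$, and is then a uniformly bounded multiple of $\tau_1\partial_1Au$. Hence $\|Lz\|\le C(\|u\|_*+\|F\|_*)$. Since $z\in H^1_*$ and $Az\in H^1$, we may integrate by parts:
$$\gamma\int_{\Omega^+} e^{-2\gamma t}G_0z\cdot z=\int_\Sigma\omega\,z^{\rm I}\cdot z^{\rm II}+\int_{\Omega^+}\omega\,Lz\cdot z+O(\|z\|^2).$$
This gives (8). The flow of $Z_1$ fixes $\Sigma$ pointwise, so the boundary integral vanishes for $i=1$. If $u^{\rm I}|_\Sigma=0$, sum (8) over $i$ and let $s\to0$.

(b) Uniqueness follows from (a). Subtracting $(e^{-x_1}g,0,0)$, we may assume $g=0$. Let $\eta_n=\eta(nx_1)$, where $\eta$ is smooth, $0\le\eta\le1$, $\eta=0$ near $0$, and $\eta=1$ on $[1,\infty)$. Consider
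$$\big(\eta_nL+(1-\eta_n)(\partial_t+A\partial_1)\big)u_n=\eta_nF.$$
Let $J=\operatorname{diag}(-I,I,I)$, so that $JAJ=-A$. Extend this system to $x_1<0$ so that it is invariant under $u(x_1)\mapsto Ju(-x_1)$. The extension has Lipschitz coefficients and an $H^1$ source. Its unique causal $H^1$ solution is invariant, so $u_n^{\rm I}|_\Sigma=0$.

Since $Z\eta_n$ is bounded uniformly in $n$, part (a) bounds $u_n$ in $H^1_*$ and $Au_n$ in $H^1$. A weak limit solves the problem. ∎

## 3. The equations without the pressure balance

Call a causal triple $(U,V,\varphi)\in H^1_*\times H^1\times H^{3/2}$ **admissible** if it satisfies (1a)–(1d) and (2). Its **defect** is
$$r=\big(q-\hat{\mathcal H}\cdot\mathcal H+\hat E\cdot E+a\varphi\big)\big|_\Sigma .$$
We shall use that an equation involving only tangential derivatives of $H^1$ functions also holds for their traces on $\Sigma$, in the sense of distributions.

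### 3.1. The plasma

The coefficient of $\partial_1$ in (1a) has the quadratic form
$$2v_Nq+(\hat v_N-\kappa)\,A_0(\hat U)U\cdot U-2\hat H_N\,v\cdot H .$$
By (H1) and (H3), the functions $(\hat v_N-\kappa)/\sigma$ and $\hat H_N/\sigma$ belong to $W^{1,\infty}$. Pass to the unknown $u=(v_N,q,v',H,S)$ and multiply (1a) by the transpose of the matrix $u\mapsto U$. The system takes the form (7), with $u^{\rm I}=v_N$ and $u^{\rm II}=q$. In particular $v_N,q\in H^1$, and $r\in H^{1/2}(\Sigma)$.

### 3.2. The vacuum

Put $Pz=(z_N,z_2,z_3)$ and $\boldsymbol\kappa=(\kappa,0,0)$. Direct calculation gives
$$
\begin{gathered}
\operatorname{div}^\circ z=\operatorname{div}Pz,\qquad P\operatorname{curl}^\circ z=\operatorname{curl}P^{-\top}z,\qquad P^{-\top}(y\times z)=Py\times Pz,\\
P\partial_t^\circ z=\partial_t(Pz)+\operatorname{curl}(\boldsymbol\kappa\times Pz)-\boldsymbol\kappa\operatorname{div}Pz .
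\end{gathered}\tag{9}
$$
Define $Y=(B,D)$ and $W=(\mathsf h,\mathsf e)$ by
$$B=P\mathcal H,\quad D=PE,\quad \mathsf h=P^{-\top}\mathcal H-\varepsilon\boldsymbol\kappa\times D,\quad \mathsf e=P^{-\top}E+\varepsilon\boldsymbol\kappa\times B.$$
This agrees with the earlier definition of $\mathsf e_2,\mathsf e_3$. By (9), equations (1b) and (2) together are equivalent to
$$\varepsilon\partial_tB+\operatorname{curl}\mathsf e=0,\qquad\varepsilon\partial_tD-\operatorname{curl}\mathsf h=0,\qquad\operatorname{div}B=\operatorname{div}D=0.\tag{10}$$
The matrix $Y\mapsto W$ is symmetric, and
$$Y\cdot W=|V|^2-2\varepsilon\boldsymbol\kappa\cdot(E\times\mathcal H)\ge\tfrac12|V|^2.$$
Hence $Y=MW$, with $M$ symmetric, $M\ge c$ and $\|M\|_{W^{2,\infty}}\le C$.

After the reflection $x_1\mapsto-x_1$, the two evolution equations in (10) have the form (7), with $u^{\rm I}=(\mathsf e_2,\mathsf e_3)$, $u^{\rm II}=(-\mathsf h_3,\mathsf h_2)$ and $u^{\rm III}=(\mathsf h_1,\mathsf e_1)$. Any causal $H^1_*$ solution of them satisfies $\operatorname{div}B=\operatorname{div}D=0$. Then (10) expresses $\partial_1(\mathsf h',\mathsf e',B_1,D_1)$ through tangential derivatives. These six components determine $W$, because $M\ge c$. Thus
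$$W\in H^1,\qquad\|\partial W\|\le C\|\bar\partial W\|.\tag{11}$$

### 3.3. The boundary

On $\Sigma$, with indices $0,2,3$, define the vectors
$$X=(1,\hat v_2,\hat v_3),\qquad\alpha=(\hat E_1,\varepsilon\hat{\mathcal H}_3,-\varepsilon\hat{\mathcal H}_2),\qquad j=(D_1,-\mathsf h_3/\varepsilon,\mathsf h_2/\varepsilon).$$
Let $f$ be the antisymmetric matrix with $f_{02}=\mathsf e_2$, $f_{03}=\mathsf e_3$ and $f_{23}=-\varepsilon B_1$. Then
$$\mu=\alpha\cdot X,\qquad \bar\partial\cdot j=0,\qquad r=q+\alpha\cdot j+a\varphi.\tag{12}$$
The second identity is the equation for $\partial_tD_1$ in (10). The third follows from $\hat{\mathcal H}\cdot\mathcal H-\hat E\cdot E=\hat B\cdot\mathsf h-\hat{\mathsf e}\cdot D$ and (H3).

Put $\beta_{lm}=\partial_l\alpha_m-\partial_m\alpha_l$. For an admissible triple,
$$f_{lm}=\partial_l(\alpha_m\varphi)-\partial_m(\alpha_l\varphi)=\alpha_m\partial_l\varphi-\alpha_l\partial_m\varphi+\beta_{lm}\varphi.\tag{13}$$
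For $f_{02}$ and $f_{03}$ this is (1d). For $f_{23}$, integrate in time the equation $\partial_tf_{23}=\partial_2f_{03}-\partial_3f_{02}$ contained in (10).

Finally, (H2) and (9) give $\varepsilon\partial_t\hat B+\operatorname{curl}\hat{\mathsf e}=0$ and $\operatorname{div}\hat B=0$. Therefore
$$\beta_{02}=-\partial_1\hat{\mathsf e}_2,\qquad\beta_{03}=-\partial_1\hat{\mathsf e}_3,\qquad\beta_{23}=\varepsilon\partial_1\hat B_1.\tag{14}$$
So by (H1), both $\alpha$ and $\beta$ are bounded in $W^{2,\infty}$.

### 3.4. The front

For an admissible triple set
$$\mathcal N=\|u\|_*+\|\partial W\|+\|F\|_* .$$
Then $[W]+[Y]\le C\mathcal N$, and $[v_N]\le C\mathcal N$ by Lemma 3(a).

**Lemma 4.** *For $\gamma\ge C$, every admissible triple satisfies $[\bar\partial\varphi]\le C\mathcal N$.*

*Proof.* Put $w=P\hat v-\boldsymbol\kappa$, so that $w_1|_\Sigma=0$. Define
$$\mathcal Lz=\partial_tz+(w\cdot\nabla)z-(z\cdot\nabla)w+z\operatorname{div}w=\partial_tz-\operatorname{curl}(w\times z)+w\operatorname{div}z.$$
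The first expression makes sense in any dimension, and it satisfies
$$\operatorname{div}\mathcal Lz=\partial_t\operatorname{div}z+\operatorname{div}(w\operatorname{div}z).\tag{15}$$
By (9), hypothesis (H2) and the third row of (1a) read
$$\mathcal L(P\hat H)=0,\qquad\mathcal L(PH)=\operatorname{curl}(Pv\times P\hat H)+PF_H,$$
where $F_H=(F_5,F_6,F_7)$. Lemma 3 with $A=0$ gives a causal solution of $\mathcal L\xi^0=PF_H$ with $\|\xi^0\|_*\le C\|F\|_*$.

Let $\xi=PH-\xi^0$. By (15), $\operatorname{div}\xi$ is a causal solution of a homogeneous transport equation whose characteristics do not cross $\Sigma$. Hence $\operatorname{div}\xi=0$. It follows that $\xi_1\in H^1$ and $[\xi_1]\le C\mathcal N$.

The first component of the equation for $\xi$ is now
$$\partial_t\xi_1+\operatorname{div}'(\xi_1\hat v')=\operatorname{div}'\big(v_N\hat H'+w_1\xi'-\hat H_Nv'\big).$$
The products $w_1\xi'$ and $\hat H_Nv'$ lie in $\sigma H^1_*$, so they are in $H^1$ and have zero trace. Thus $y=\xi_1|_\Sigma$ solves
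$$\partial_ty+\operatorname{div}'(y\hat v')=\operatorname{div}'(v_N\hat H').\tag{16}$$

Let $\mathcal L'$ be the two-dimensional version of $\mathcal L$ on $\Sigma$, with velocity $\hat v'$. Restricting $\mathcal L(P\hat H)=0$ to $\Sigma$ gives $\mathcal L'\hat H'=-(\partial_1\hat v_N)\hat H'$. Hence $\mathcal L'(\varphi\hat H')=v_N\hat H'$ by (1c). By (15), $\operatorname{div}'(\varphi\hat H')$ is also a causal solution of (16), so it equals $\xi_1|_\Sigma$.

Together with (13) and (1c), this gives on $\Sigma$
$$\xi_1=\operatorname{div}'(\varphi\hat H'),\qquad B_1=\operatorname{div}'(\varphi\hat{\mathcal H}'),\qquad v_N=\mathcal T\varphi.$$
By (H4), these equations express $\bar\partial\varphi$ as a combination of $\xi_1,B_1,v_N,\varphi$ with Lipschitz coefficients. So (5) gives $[\bar\partial\varphi]\le C\mathcal N+C\gamma^{-1}[\bar\partial\varphi]$. ∎

## 4. The estimate

For causal $r\in L^2(\Sigma)$ and $g\in H^2(\Sigma)$ define
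$$\langle r,g\rangle=-\int_\Sigma r\;\bar\partial\cdot(\omega\,\bar\partial g).$$
If $r\in H^1$, this equals $\int_\Sigma\omega\,\bar\partial r\cdot\bar\partial g$.

**Proposition 5.** *There is $\mu_*(K,\varepsilon_2)>0$ such that the following holds when $|\mu|\le\mu_*$ and $\gamma$ is large. If an admissible triple satisfies either*

*(i) $r=0$, or*

*(ii) $v_N|_\Sigma\in H^2$ and $\langle r,v_N\rangle=0$,*

*then $\|u\|_*+\|\partial W\|+[\bar\partial\varphi]\le C\|F\|_*$.*

*Proof.* Fix $k\in\{0,2,3\}$ and denote $\delta_k$ by a dot.

**Step 1: the vacuum energy.** The fields $\dot W,\dot Y\in H^1$ satisfy (10). Moreover $\dot Y=M\dot W+R$, where $R=\dot M\tau_kW$ satisfies
$$\gamma\|R\|\le\|\partial R\|\le C\mathcal N.$$
The energy and momentum identities for (10) are
$$\dot W\cdot\partial_t\dot Y+\varepsilon^{-1}\operatorname{div}(\dot{\mathsf e}\times\dot{\mathsf h})=0,$$
$$\varepsilon\partial_t(\dot D\times\dot B)_l-\operatorname{div}(\dot{\mathsf h}_l\dot B+\dot{\mathsf e}_l\dot D)+\partial_l(\dot W\cdot\dot Y)-\dot W\cdot\partial_l\dot Y=0 .$$
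In both of them substitute
$$\dot W\cdot\partial_m\dot Y=\tfrac12\partial_m(M\dot W\cdot\dot W)+\dot W\cdot\big(\tfrac12(\partial_mM)\dot W+\partial_mR\big).$$
Let $\nu=(0,\hat v'|_\Sigma)$, taken independent of $x_1$. Multiply the first identity by $\omega$ and the second by $-\omega\nu_l$ for $l=2,3$. Adding and integrating over $\Omega^-$ gives
$$2\gamma\int_{\Omega^-}e^{-2\gamma t}\Big(\tfrac12M\dot W\cdot\dot W-\varepsilon\nu\cdot(\dot D\times\dot B)\Big)=\int_\Sigma\omega\,\Pi+O(\mathcal N^2),$$
where
$$\Pi=-\varepsilon^{-1}(\dot{\mathsf e}\times\dot{\mathsf h})_1-(\nu\cdot\dot{\mathsf h})\dot B_1-(\nu\cdot\dot{\mathsf e})\dot D_1=\sum_{l,m}\dot f_{lm}X_l\,\dot j_m .$$

The energy density is positive. Indeed, $P^{-1}\nu=\hat v|_\Sigma-\boldsymbol\kappa$, so whenever $Y=MW$ we have
$$\tfrac12MW\cdot W-\varepsilon\nu\cdot(D\times B)=\tfrac12|V|^2-\varepsilon\,\hat v|_\Sigma\cdot(E\times\mathcal H)\ge\tfrac14|V|^2\ge c|W|^2 .$$
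For the dotted fields, the error due to $R$ is at most $C\gamma\|R\|(\|\dot W\|+\|R\|)\le C\mathcal N^2$. Adding the plasma inequality (8), we obtain
$$c\gamma\big(\|\dot u\|^2+\|\dot W\|^2\big)\le\int_\Sigma\omega\,(\dot q\,\dot v_N+\Pi)+C\mathcal N^2.\tag{17}$$

**Step 2: the boundary term.** Write $\mathcal R$ for any scalar or vector function with $[\mathcal R]\le C\mathcal N$. Apply $\delta_k$ to (1c), (12) and (13). Their coefficients are bounded in $W^{2,\infty}$, so the difference quotients of the coefficients are bounded in $W^{1,\infty}$. Lemma 4 and (5) give
$$\dot v_N=X\cdot\bar\partial\dot\varphi+\mathcal R,\qquad\dot q=\dot r-\alpha\cdot\dot j+\mathcal R,\qquad\dot f_{lm}=\alpha_m\partial_l\dot\varphi-\alpha_l\partial_m\dot\varphi+\mathcal R.$$
In the second formula we used that the powers of $\varepsilon$ cancel in $\dot\alpha\cdot\tau_kj$. The first and third formulas yield
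$$\Pi=\dot v_N\,\alpha\cdot\dot j-\dot j\cdot\bar\partial(\mu\dot\varphi)+\mathcal R\cdot\dot j.$$
Hence
$$\dot q\,\dot v_N+\Pi=\dot r\,\dot v_N-\dot j\cdot\bar\partial(\mu\dot\varphi)+\mathcal R\,\dot v_N+\mathcal R\cdot\dot j.\tag{18}$$

By (6), the last two terms contribute at most $C\varepsilon^{-1}\mathcal N^2$ to (17). For the second term, let $\tilde y$ be any extension of $\mu\dot\varphi$ to $\Omega^-$. Since $\bar\partial\cdot\dot j=0$ and $\operatorname{div}\dot D=0$,
$$\int_\Sigma\omega\,\dot j\cdot\bar\partial(\mu\dot\varphi)=2\gamma\int_\Sigma e^{-2\gamma t}\mu\dot\varphi\,\dot D_1=2\gamma\int_{\Omega^-}e^{-2\gamma t}\,\nabla\tilde y\cdot\dot D .$$
By (5) and Lemma 4, its modulus is at most
$$2\gamma[\mu\dot\varphi]\,\|\dot D\|\le C(\gamma\mu_*+1)\mathcal N^2.$$

**Step 3: conclusion.** As $s\to0$,
$$\sum_{k=0,2,3}\int_\Sigma\omega\,\delta_kr\,\delta_kv_N\to0.$$
This is trivial in case (i). In case (ii), the function $\omega\,\delta_kv_N$, extended by zero to $t>T$, converges in $H^1(\mathbb R^3)$. Moving $\delta_k$ off $r$ shows that the limit is $\langle r,v_N\rangle=0$.

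Sum (17) over $k$, add (8) for $i=1$, let $s\to0$, and use (11). The result is
$$c\gamma\big(\|u\|_*+\|\partial W\|\big)^2\le C(\gamma\mu_*+\varepsilon^{-1})\,\mathcal N^2.\tag{19}$$
Choose $\mu_*=c/(8C)$ and $\gamma\ge8C/(c\varepsilon)$. Then $\|u\|_*+\|\partial W\|\le\mathcal N/2$, so $\mathcal N\le2\|F\|_*$. Lemma 4 bounds $\varphi$. ∎

Case (i) gives uniqueness in Theorem 1, and the estimate (3) for fixed $\varepsilon$.

## 5. Existence

Fix $\gamma$ as in Proposition 5. Let $\mathcal D=C_c^\infty((0,T]\times\mathbb R^2)$, with functions extended by zero to $t\le0$.

**Prescribing the front.** For $\varphi\in\mathcal D$, the right sides of (1c) and (1d) belong to $H^2(\Sigma)$, by (13) and (14). Apply Lemma 3(b) separately to the plasma and to the vacuum, in the forms given in Sections 3.1 and 3.2. This yields a unique admissible triple with front $\varphi$ and source $F$. Its defect $r(\varphi,F)$ is linear in the pair $(\varphi,F)$.

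**Choosing the front.** Take linearly independent $\zeta_1,\zeta_2,\ldots\in\mathcal D$ whose span is dense in $\mathcal D$ for the $H^3$ norm. We seek $\varphi_n\in\operatorname{span}(\zeta_1,\dots,\zeta_n)$ such that
$$\langle r(\varphi_n,F),\mathcal T\zeta_i\rangle=0,\qquad i=1,\dots,n.\tag{20}$$
These are $n$ linear equations in $n$ unknowns. Since $v_N=\mathcal T\varphi_n$ on $\Sigma$, any solution satisfies condition (ii) of Proposition 5. In particular, $F=0$ forces $\varphi_n=0$. So (20) is uniquely solvable for every $F$.

By Proposition 5 again, the corresponding triples are bounded in $H^1_*\times H^1\times H^{3/2}$. By Lemma 3(a), their components $v_N,q$ are bounded in $H^1$. A subsequence therefore converges weakly, together with its traces, to an admissible triple. The defect of this triple satisfies $\langle r,\mathcal T\zeta_i\rangle=0$ for all $i$. Since $\mathcal T:H^3\to H^2$ is bounded, $\langle r,\mathcal T\zeta\rangle=0$ for all $\zeta\in\mathcal D$. The next lemma gives $r=0$, which is (1e).

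**Lemma 6.** *If $r\in H^{1/2}(\Sigma)$ is causal and $\langle r,\mathcal T\zeta\rangle=0$ for all $\zeta\in\mathcal D$, then $r=0$.*

*Proof.* Given $g\in\mathcal D$, solve $\mathcal T\zeta=g$ along characteristics. The causal solution is in $W^{2,\infty}$ and has compact support in $(0,T]\times\mathbb R^2$. Its mollifications $\zeta^{(n)}$, by kernels supported in $\{t>0\}$, belong to $\mathcal D$. Friedrichs' lemma, applied to the second derivatives of $\zeta$, gives $\mathcal T\zeta^{(n)}\to g$ in $H^2$. Hence
$$\langle r,g\rangle=0\qquad\text{for all }g\in\mathcal D.$$

This property is preserved by mollification in $x'$, so we may assume that all $x'$-derivatives of $r$ are in $L^2$. Take $g=\int_0^t\theta\,dt$ with $\theta\in C_c^\infty((0,T)\times\mathbb R^2)$. This gives
$$\omega\,\partial_tr=\int_t^T\omega\,\Delta'r\,dt\qquad\text{for }0<t<T.$$
Since $\omega$ is decreasing, $|\partial_tr|\le\int_0^T|\Delta'r|\,dt$. Thus $r\in H^1((0,T)\times\mathbb R^2)$.

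The trace of $r$ at $t=0+$ is zero, because causality and $r\in H^{1/2}(\Sigma)$ give
$$\int_0^T\|r(t)\|_{L^2}^2\,\frac{dt}t=\int_0^T\!\!\int_{-\infty}^0\frac{\|r(t)-r(t_1)\|_{L^2}^2}{(t-t_1)^2}\,dt_1\,dt<\infty.$$
So $r$ is an $H^1$ limit of functions $g\in\mathcal D$. Passing to the limit gives $\int_\Sigma\omega|\bar\partial r|^2=0$, and hence $r=0$. ∎

This proves Theorem 1 for fixed $\varepsilon$, which is the setting of [MT].

## 6. The constant does not depend on $\varepsilon$

It remains to replace $\varepsilon^{-1}$ by $1$ in (19), since $\gamma$ can then be chosen independently of $\varepsilon$. That factor came only from the components $\dot j_2,\dot j_3$ in the term $\mathcal R\cdot\dot j$ of (18).

By the inverse trace theorem, $\tau_k\varphi$ has an extension $\psi$ with $e^{-\gamma t}\psi\in H^2(\Omega^-)$ and
$$\|\partial^2\psi\|\le C[\bar\partial\varphi]\le C\mathcal N.$$
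The first constant is absolute, because the dilation $(t,x)\mapsto\gamma(t-T,x)$ reduces the claim to $\gamma=1$, $T=0$. Extend $\alpha$ independently of $x_1$, put $\alpha_1=0$, and define for $0\le l,m\le3$
$$f^\sharp_{lm}=\partial_l(\dot\alpha_m\psi)-\partial_m(\dot\alpha_l\psi)=\dot\alpha_m\partial_l\psi-\dot\alpha_l\partial_m\psi+\dot\beta_{lm}\psi,$$
$$\mathsf e^\sharp=(f^\sharp_{01},f^\sharp_{02},f^\sharp_{03}),\qquad B^\sharp=-\varepsilon^{-1}(f^\sharp_{23},f^\sharp_{31},f^\sharp_{12}).$$
Then $\varepsilon\partial_tB^\sharp+\operatorname{curl}\mathsf e^\sharp=0$ and $\operatorname{div}B^\sharp=0$. Since $\alpha_2,\alpha_3,\beta_{23}$ are $O(\varepsilon)$ in $W^{2,\infty}$, we also have $\|\partial(\mathsf e^\sharp,B^\sharp)\|\le C\mathcal N$.

In Step 1 of the proof of Proposition 5, subtract $(\mathsf e^\sharp,B^\sharp)$ from $(\dot{\mathsf e},\dot B)$. Equations (10) and the bound on $R$ persist, and $\dot j$ is unchanged. By (4), $\gamma\|\dot W\|^2$ changes by $O(\mathcal N^2)$. So (17) still holds, with $\dot f_{lm}$ replaced by $\partial_l(\alpha_m\dot\varphi)-\partial_m(\alpha_l\dot\varphi)$. The flux is now exactly
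$$\Pi=(X\cdot\bar\partial\dot\varphi)\,\alpha\cdot\dot j-\dot j\cdot\bar\partial(\mu\dot\varphi)+\dot\varphi\sum_m\big(X\cdot\bar\partial\alpha_m+\alpha\cdot\partial_mX\big)\dot j_m .$$
Since $X_0=1$ and $\alpha_2,\alpha_3=O(\varepsilon)$, the coefficients of $\dot j_2$ and $\dot j_3$ in the remainder of (18) now carry a factor $\varepsilon$. By (6), that remainder contributes at most $C\mathcal N^2$. This completes the proof of Theorem 1. ∎
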